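\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[The margin conjecture]{The margin conjecture and partial traces of matrices of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi_d$ be the projection onto the maximally entangled vector of $\C^d\otimes\C^d$, and let $m_n(d)$ be the least expectation of $(I-\Phi_d)^{\otimes n}$ in a unit vector of Schmidt rank at most two. In 2026, Das, B\"auml and Horodecki determined this margin for $n\le 2$ and conjectured that
\[ m_n(d)=\Bigl(1-\frac2d\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1} \]
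for all $n$. We prove their conjecture. More generally, we find the exact minimum for prescribed Schmidt coefficients and for unequal local dimensions. We also show that every matrix $C$ on $n$ tensor factors satisfies the sharp inequality
\[ \sum_{j=1}^n\|\tr_j C\|_2^2\le (n-1)\|C\|_2^2+\|C\|_1^2, \]
and we use it to determine the margin for every Schmidt rank $r<d$ up to a factor $n^{(r-1)/(d-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d_1,\dots,d_n\ge2$ and let $C$ be a complex matrix acting on
\[ H=\C^{d_1}\otimes\dots\otimes\C^{d_n}. \]
We write $s_1(C)\ge s_2(C)\ge\cdots$ for its singular values, $\|C\|=\|C\|_2$ for its Hilbert--Schmidt norm and $\|C\|_1$ for its trace norm. For $S\subseteq\{1,\dots,n\}$, the partial trace over the factors in $S$ is $\tr_S C$. We are concerned with the Hermitian forms
\begin{equation}\label{qdef}
 q(C)=\sum_{S\subseteq\{1,\dots,n\}}\Bigl(\prod_{j\in S}(-t_j)\Bigr)\|\tr_S C\|^2,
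\end{equation}
where $t_1,\dots,t_n\ge0$, and with their restriction to matrices of small rank.

These forms come from entanglement distillation. Regard $C$ as a vector in $H\otimes H$, so that its rank becomes the Schmidt rank. If $\Phi_d$ is the projection onto $d^{-1/2}\sum_a e_a\otimes e_a$, then $q$ is the form of the operator $\bigotimes_j(I-t_jd_j\Phi_{d_j})$. For $t\le 1$, the operator $I-td\,\Phi_d$ is a multiple of the partial transpose of a Werner state~\cite{We89}. A state $\xi$ with partial transpose $\xi^\Gamma$ is called \textit{$n$-copy undistillable} if $(\xi^\Gamma)^{\otimes n}$ is nonnegative on all vectors of Schmidt rank at most two~\cite{HHH98, DSSTT00, DCLB00}. The translation into partial trace inequalities is due to P.~Costa Rico~\cite{CR25}.

The subject has moved quickly of late. The two-copy problem for Werner states was solved in~\cite{BGH26, FHPV26, FGP26, SC26}, and I.~Faisal~\cite{Fa26} proved that for each $d\ge3$ some Werner states with $t>1/d$ are undistillable for all $n$. The latter result concerns the sign of $q$. Here we ask for its exact minimum.

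We begin with the terms of~\eqref{qdef} that are linear in the $t_j$. For $n=2$ and $C\ge0$, a theorem of K.~Audenaert~\cite{Au07} gives
\begin{equation}\label{aud}
 \|\tr_1C\|^2+\|\tr_2C\|^2\le\|C\|^2+\|C\|_1^2 .
\end{equation}
P.~Costa Rico and M.~Wolf~\cite{CW25} extended Audenaert's inequality to arbitrary matrices, and also gave versions for several tensor factors. We need a version in which a single factor is traced out at a time and the trace norm occurs only once.

\begin{theo}\label{star}
For every $n\ge1$ and every matrix $C$ on $H$,
\[ \sum_{j=1}^n\|\tr_jC\|^2\le(n-1)\|C\|^2+\|C\|_1^2 . \]
\end{theo}

Equality holds for all matrices
\begin{equation}\label{extremal}
 C=D\otimes P_2\otimes\dots\otimes P_n,
\end{equation}
where $D\ge0$ and the $P_j$ are orthogonal projections of rank one. Theorem~\ref{star} is proved in Section~\ref{sec:prelim}, together with the estimates for singular values that are used later.

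Now let $d_j=d$ and $t_j=1/d$ for all $j$. This is the Werner state on the boundary between the separable and the entangled ones. In this case $q(C)$ is the squared norm of the component of $C$ in the space of matrices $Z$ with $\tr_jZ=0$ for every $j$. Put
\[ m_{n,r}(d)=\min\{q(C):\ \|C\|=1,\ \rank C\le r\},\qquad m_n(d)=m_{n,2}(d). \]
The operator $I-\Phi_d$ is separable, so a multiplicativity lemma of A.~M\"uller-Hermes, D.~Reeb and M.~Wolf~\cite{MRW16} gives $m_{n,1}(d)=(1-1/d)^n$. For rank two, S.~Das, S.~B\"auml and K.~Horodecki~\cite[Theorem~5]{DBH26} showed for $d\ge3$ that
\begin{equation}\label{dbh}
 m_1(d)=1-\frac2d,\quad m_2(d)=\Bigl(1-\frac2d\Bigr)\Bigl(1-\frac1d\Bigr),\quad m_n(d)\ge\frac{m_{n-1}(d)^2}{9}.
\end{equation}
Their value for $n=2$ already relies on the solution of the two-copy problem. Numerical searches with $n\le4$ led them to expect that no advantage can be gained by spreading the entanglement over several copies.

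\begin{conj}[Das, B\"auml and Horodecki~\cite{DBH26}, 2026]\label{conj}
For all $d\ge3$ and $n\ge1$,
\[ m_n(d)=\Bigl(1-\frac2d\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1}. \]
\end{conj}

If one removes the tensor factors one by one and applies the one-copy bound each time, one obtains only $m_n(d)\ge(1-2/d)^n$; see Section~\ref{sec:rank}. The difficulty is to show that the second singular value can be exploited only once in total. Our main result, proved in Section~\ref{sec:main}, does this in a more precise form.

\begin{theo}\label{main}
Suppose that $0\le t_j\le1/d_j$ for all $j$, and that $t_1$ is the largest of the $t_j$. Then every matrix $C$ on $H$ of rank at most two satisfies
\[ q(C)\ge(1-t_2)\cdots(1-t_n)\bigl(\|C\|^2-t_1\|C\|_1^2\bigr). \]
For each choice of the two singular values, equality holds for some $C$. In particular, Conjecture~\ref{conj} is true.
\end{theo}

The proof does not use the two-copy inequalities quoted above.

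In~\cite{DBH26} the margin serves to construct states that have a negative partial transpose, yield a secret key, and are $n$-copy undistillable. Such states are found by perturbation, and the bound~\eqref{dbh} permits only perturbations that are doubly exponentially small in $n$. With the exact margin, this kind of argument gives the following.

\begin{cor}
Let $d\ge3$, $a>0$, and let $\tau$ be a state on $\C^d\otimes\C^d$ with $\tau^\Gamma\ge a(I-\Phi_d)$. Then every state $\xi$ with
\[ \|\xi^\Gamma-\tau^\Gamma\|_\infty\le\frac{a^n}{n}\Bigl(1-\frac2d\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1} \]
is $n$-copy undistillable. Here $\|\cdot\|_\infty$ is the operator norm.
\end{cor}

\begin{proof}
Partial transposition preserves the Hilbert--Schmidt norm, so $\xi^\Gamma$ and $\tau^\Gamma$ have operator norm at most $1$. Their $n$-th tensor powers therefore differ in operator norm by at most $n\|\xi^\Gamma-\tau^\Gamma\|_\infty\le a^nm_n(d)$. The claim follows from $(\tau^\Gamma)^{\otimes n}\ge a^n(I-\Phi_d)^{\otimes n}$.
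\end{proof}

For larger rank we do not obtain the exact value. We can show, however, that the exponential rate of decay is the same for all $r<d$.

\begin{theo}\label{rank}
Let $1\le r<d$ and $\gamma=(r-1)/(d-1)$. Then for all $n\ge1$,
\[ n^{-\gamma}\Bigl(1-\frac rd\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1}\le m_{n,r}(d)\le\Bigl(1-\frac rd\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1}. \]
\end{theo}

This is proved in Section~\ref{sec:rank}. Section~\ref{sec:conc} discusses the limits of the method and two questions that remain open.

\section{Preliminaries and Proof of Theorem~\ref{star}}\label{sec:prelim}

We write $\langle M,N\rangle=\tr(M^*N)$ and
\[ E(M)=\|M\|_1^2-\|M\|^2=\sum_{i\ne j}s_i(M)s_j(M). \]
This quantity is nonnegative and homogeneous of degree two. For a unit vector it is twice the negativity, a standard measure of entanglement~\cite{VW02}. Our proofs keep track of how much of it is used up when a tensor factor is removed.

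We need a theorem of A.~Horn~\cite{Ho50}. If $M=M_1\cdots M_l$ is a product of square matrices and $p_i=s_i(M_1)\cdots s_i(M_l)$, then
\[ s_1(M)\cdots s_k(M)\le p_1\cdots p_k\qquad\text{for every }k. \]
For invertible factors this says that $(\log s_i(M))_i$ is weakly majorized by $(\log p_i)_i$. Symmetric convex functions that increase in each variable preserve weak majorization~\cite[Chapter~3]{MOA11}. Applying this to $\sum_i\exp(z_i)$ and $\sum_{i\ne j}\exp(z_i+z_j)$ we get
\begin{equation}\label{horn}
 \|M\|_1\le\sum_ip_i,\qquad E(M)\le\sum_{i\ne j}p_ip_j .
\end{equation}
By continuity,~\eqref{horn} also holds for singular factors.

\begin{prop}\label{four}
Let $X_1,X_2,Y_1,Y_2$ be matrices of the same size. Then
\begin{multline*}
 E(X_1Y_2^*)+E(X_2Y_1^*)+2\,|\langle X_1Y_1^*,X_2Y_2^*\rangle|\\
 \le\|X_1\|^2\|Y_2\|^2+\|X_2\|^2\|Y_1\|^2 .
\end{multline*}
\end{prop}

\begin{proof}
After adding zero rows or columns we may assume that the matrices are square. Put $x_{ai}=s_i(X_a)$ and $y_{ai}=s_i(Y_a)$. By~\eqref{horn} and the inequality of arithmetic and geometric means,
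\[ E(X_1Y_2^*)\le\sum_{i\ne j}(x_{1i}y_{2j})(x_{1j}y_{2i})\le\sum_{i\ne j}x_{1i}^2y_{2j}^2 . \]
In the same way $E(X_2Y_1^*)\le\sum_{i\ne j}x_{2i}^2y_{1j}^2$. The first inequality in~\eqref{horn} gives
\[ 2\,|\tr(Y_1X_1^*X_2Y_2^*)|\le2\sum_ix_{1i}x_{2i}y_{1i}y_{2i}\le\sum_i\bigl(x_{1i}^2y_{2i}^2+x_{2i}^2y_{1i}^2\bigr). \]
The last sum supplies exactly the missing terms with $i=j$. Adding the three estimates proves the claim.
\end{proof}

Let $K$ be a finite-dimensional Hilbert space and let $C$ be a matrix on $\C^d\otimes K$. We view $C$ as a $d\times d$ array of blocks $C_{ab}$ acting on $K$, so that $\tr_1C=\sum_aC_{aa}$. The singular value decomposition provides a factorization $C=XY^*$ with $\|X\|^2=\|Y\|^2=\|C\|_1$. Splitting $X$ and $Y$ into $d$ blocks of rows, we have $C_{ab}=X_aY_b^*$. Define
\[ w_{ab}=\|X_a\|^2\|Y_b\|^2-\re\langle C_{aa},C_{bb}\rangle\qquad(1\le a,b\le d). \]
Then
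\begin{equation}\label{wsum}
 \sum_{a,b}w_{ab}=\|C\|_1^2-\|\tr_1C\|^2 .
\end{equation}
For $a<b$ we put
\[ C^{ab}=\begin{pmatrix}C_{aa}&C_{ab}\\ C_{ba}&C_{bb}\end{pmatrix}, \]
which is a matrix on $\C^2\otimes K$.

\begin{prop}\label{blocks}
For all $a$, and for all $a<b$, respectively,
\begin{align}
 E(C_{aa})&\le w_{aa},\label{wdiag}\\
 E(C_{ab})+E(C_{ba})&\le w_{ab}+w_{ba},\label{woff}\\
 \|C^{ab}\|_1^2-\|\tr_1C^{ab}\|^2&\le w_{aa}+w_{bb}+w_{ab}+w_{ba}.\label{wpair}
\end{align}
\end{prop}

\begin{proof}
Inequality~\eqref{woff} is Proposition~\ref{four} for $X_a,X_b,Y_a,Y_b$. The other two follow from $\|MN^*\|_1\le\|M\|\,\|N\|$, which gives $\|C_{aa}\|_1^2\le\|X_a\|^2\|Y_a\|^2$ and
\[ \|C^{ab}\|_1^2\le\bigl(\|X_a\|^2+\|X_b\|^2\bigr)\bigl(\|Y_a\|^2+\|Y_b\|^2\bigr).\qedhere \]
\end{proof}

For a matrix $M$ of rank at most two we define the \textit{gap} $g(M)=s_1(M)-s_2(M)$, where $s_2(M)=0$ if $M$ is a scalar. Thus
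\begin{equation}\label{gapdef}
 g(M)^2=\|M\|^2-E(M)=2\|M\|^2-\|M\|_1^2 .
\end{equation}

\begin{prop}\label{gap}
If $M$ and $N$ have rank at most one, then
\[ g(M+N)\ge\|M\|-\|N\|. \]
\end{prop}

\begin{proof}
Write $M=\mu\,xy^*$ and $N=\nu\,x'y'^*$ with unit vectors $x,y,x',y'$, where $\mu=\|M\|$ and $\nu=\|N\|$. Choose $\theta,\varphi\in[0,\pi/2]$ with $|\langle x,x'\rangle|=\cos\theta$ and $|\langle y,y'\rangle|=\cos\varphi$. The product of the two singular values of $M+N$ is the norm of its second exterior power, that is,
\[ \mu\nu\,\|x\wedge x'\|\,\|y\wedge y'\|=\mu\nu\sin\theta\sin\varphi . \]
Hence~\eqref{gapdef} gives
\[ g(M+N)^2\ge\mu^2+\nu^2-2\mu\nu(\cos\theta\cos\varphi+\sin\theta\sin\varphi)\ge(\mu-\nu)^2 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
For $n=1$ the statement is $|\tr C|\le\|C\|_1$. Let $n\ge2$ and split $C$ into blocks with respect to the first factor. For $j\ge2$ we have $\|\tr_jC\|^2=\sum_{a,b}\|\tr_jC_{ab}\|^2$. The induction hypothesis, applied to each block, yields
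\begin{align*}
 \sum_{j=2}^n\|\tr_jC\|^2&\le\sum_{a,b}\bigl((n-2)\|C_{ab}\|^2+\|C_{ab}\|_1^2\bigr)\\
 &=(n-1)\|C\|^2+\sum_{a,b}E(C_{ab}).
\end{align*}
By~\eqref{wdiag},~\eqref{woff} and~\eqref{wsum}, the last sum is at most $\|C\|_1^2-\|\tr_1C\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We shall remove one tensor factor without increasing the rank. Let $u\ge0$. A \textit{$u$-system} on $\C^d$ is a finite family of pairs of vectors $(\alpha_k,\beta_k)$ in $\C^d$ such that
\begin{equation}\label{system}
 \sum_k|\alpha_k^*Z\beta_k|^2=(1+u)\|Z\|^2-u\,|\tr Z|^2
\end{equation}
for all $d\times d$ matrices $Z$. In other words, it is a decomposition of $(1+u)I-ud\,\Phi_d$ into product vectors. The \textit{pieces} of a matrix $C$ on $\C^d\otimes K$ with respect to this system are the matrices
\[ C_k=(\alpha_k^*\otimes I)\,C\,(\beta_k\otimes I) \]
on $K$. Clearly $\rank C_k\le\rank C$.

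The two sides of~\eqref{system} have the same coefficient of $\overline{Z_{ab}}Z_{a'b'}$ for all indices. Consequently, every Hermitian form $h$ on the matrices on $K$ satisfies
\begin{equation}\label{forms}
 \sum_kh(C_k)=(1+u)\sum_{a,b}h(C_{ab})-u\,h(\tr_1C).
\end{equation}
In particular,
\begin{equation}\label{norms}
 \sum_k\|C_k\|^2=(1+u)\|C\|^2-u\,\|\tr_1C\|^2 .
\end{equation}
Next, let $q'$ be the form~\eqref{qdef} for the factors $2,\dots,n$. Separating the sets $S$ that contain $1$ from the others, we see that
\[ q(C)=\sum_{a,b}q'(C_{ab})-t_1\,q'(\tr_1C). \]
So if $u=t_1/(1-t_1)$, then~\eqref{forms} shows for every $u$-system on $\C^{d_1}$ that
\begin{equation}\label{peel}
 q(C)=(1-t_1)\sum_kq'(C_k).
\end{equation}

This use of separability is the one behind the result for rank one in~\cite{MRW16}, where any system will do. For rank two we choose the system in terms of $C$. The essential case is $d=2$. The decomposition by cube roots of unity in the next proof is standard (cf.~\cite{MRW16}); what matters is the basis in which it is carried out.

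\begin{lem}\label{qubit}
Let $C$ be a matrix of rank at most two on $\C^2\otimes K$. Then there is a $1$-system on $\C^2$ for which
\[ \sum_kE(C_k)\le\|C\|_1^2-\|\tr_1C\|^2 . \]
\end{lem}

\begin{proof}
By~\eqref{gapdef} and~\eqref{norms}, the inequality is equivalent to
\begin{equation}\label{gapgoal}
 \sum_kg(C_k)^2\ge g(C)^2 .
\end{equation}
Take a singular value decomposition $C=s_1x_1y_1^*+s_2x_2y_2^*$, where $s_1\ge s_2\ge0$ and the $x_i,y_i$ are unit vectors. Let $\rho$ and $\sigma$ be the partial traces of $x_1x_1^*$ and $y_1y_1^*$ over $K$. These are positive semidefinite $2\times2$ matrices of trace one. We work in an orthonormal basis $f_1,f_2$ of $\C^2$ that diagonalizes $\rho+\sigma$, so that
\begin{equation}\label{basis}
 \rho_{12}=-\sigma_{12}.
\end{equation}
For each cube root of unity $\zeta$ put
\[ \alpha_\zeta=\frac{f_1+\zeta f_2}{\sqrt3},\qquad\beta_\zeta=\frac{f_1-\zeta f_2}{\sqrt3}. \]
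Then $3\alpha_\zeta^*Z\beta_\zeta=Z_{11}-Z_{22}-\zeta Z_{12}+\bar\zeta Z_{21}$. The characters $1,\zeta,\bar\zeta$ are orthogonal, and therefore
\[ 3\sum_\zeta|\alpha_\zeta^*Z\beta_\zeta|^2=|Z_{11}-Z_{22}|^2+|Z_{12}|^2+|Z_{21}|^2 . \]
Adding $|Z_{12}|^2+|Z_{21}|^2$ to this gives $2\|Z\|^2-|\tr Z|^2$. Hence the three pairs $(\sqrt3\,\alpha_\zeta,\beta_\zeta)$, together with $(f_1,f_2)$ and $(f_2,f_1)$, form a $1$-system.

Put $x_{i\zeta}=(\alpha_\zeta^*\otimes I)x_i$ and $y_{i\zeta}=(\beta_\zeta^*\otimes I)y_i$. The first three pieces of $C$ are $\sqrt3\,M_\zeta$, where
\[ M_\zeta=s_1x_{1\zeta}y_{1\zeta}^*+s_2x_{2\zeta}y_{2\zeta}^* . \]
Since $\sum_\zeta\alpha_\zeta\alpha_\zeta^*=\sum_\zeta\beta_\zeta\beta_\zeta^*=I$, we have
\[ \sum_\zeta\|x_{i\zeta}\|^2=\sum_\zeta\|y_{i\zeta}\|^2=1\qquad(i=1,2). \]
The Cauchy--Schwarz inequality now gives $\sum_\zeta\|x_{i\zeta}\|\,\|y_{i\zeta}\|\le1$. For $i=1$ this is an equality, because~\eqref{basis} implies
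\[ \|x_{1\zeta}\|^2=\frac{1+2\re(\zeta\rho_{12})}3=\frac{1-2\re(\zeta\sigma_{12})}3=\|y_{1\zeta}\|^2 . \]
Proposition~\ref{gap} therefore shows that
\[ \sum_\zeta g(M_\zeta)\ge s_1\sum_\zeta\|x_{1\zeta}\|\,\|y_{1\zeta}\|-s_2\sum_\zeta\|x_{2\zeta}\|\,\|y_{2\zeta}\|\ge s_1-s_2 . \]
Discarding the other two pieces, we conclude that
\[ \sum_kg(C_k)^2\ge3\sum_\zeta g(M_\zeta)^2\ge\Bigl(\sum_\zeta g(M_\zeta)\Bigr)^2\ge(s_1-s_2)^2, \]
which is~\eqref{gapgoal}.
\end{proof}

In higher dimension we apply Lemma~\ref{qubit} separately in each coordinate plane.

\begin{lem}\label{qudit}
Let $d\ge2$ and $0\le u\le1/(d-1)$, and let $C$ be a matrix of rank at most two on $\C^d\otimes K$. Then there is a $u$-system on $\C^d$ for which
\[ \sum_kE(C_k)\le\|C\|_1^2-\|\tr_1C\|^2 . \]
\end{lem}

\begin{proof}
For a $d\times d$ matrix $Z$ and $a<b$, let $Z^{ab}$ be the principal submatrix with indices $a$ and $b$. Summing
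\[ 2\|Z^{ab}\|^2-|\tr Z^{ab}|^2=|Z_{aa}-Z_{bb}|^2+2|Z_{ab}|^2+2|Z_{ba}|^2 \]
over all $a<b$ gives $d\sum_a|Z_{aa}|^2-|\tr Z|^2+2\sum_{a\ne b}|Z_{ab}|^2$. With $v=1-(d-1)u$ it follows that
\begin{align}
 (1+u)\|Z\|^2-u|\tr Z|^2={}&u\sum_{a<b}\bigl(2\|Z^{ab}\|^2-|\tr Z^{ab}|^2\bigr)\nonumber\\
 &+(1-u)\sum_{a\ne b}|Z_{ab}|^2+v\sum_a|Z_{aa}|^2 .\label{split}
\end{align}
The three weights $u$, $1-u$ and $v$ are nonnegative. By~\eqref{split}, the following pairs together form a $u$-system:
\begin{enumerate}
\item[(i)] for each $a<b$, the pairs $(\sqrt u\,\alpha,\beta)$, where $(\alpha,\beta)$ runs through the $1$-system on the span of $e_a,e_b$ that Lemma~\ref{qubit} provides for $C^{ab}$;
\item[(ii)] for each $a\ne b$, the pair $(\sqrt{1-u}\,e_a,e_b)$;
\item[(iii)] for each $a$, the pair $(\sqrt v\,e_a,e_a)$.
\end{enumerate}
Lemma~\ref{qubit} applies in (i) because $\rank C^{ab}\le2$. We estimate the pieces from (i) by that lemma and~\eqref{wpair}, those from (ii) by~\eqref{woff}, and those from (iii) by~\eqref{wdiag}. This gives
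\begin{align*}
 \sum_kE(C_k)\le{}&u\sum_{a<b}(w_{aa}+w_{bb}+w_{ab}+w_{ba})\\
 &+(1-u)\sum_{a\ne b}w_{ab}+v\sum_aw_{aa}.
\end{align*}
Here $w_{aa}$ has coefficient $(d-1)u+v=1$, and $w_{ab}$ with $a\ne b$ has coefficient $u+(1-u)=1$. The lemma now follows from~\eqref{wsum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u=t_1/(1-t_1)$. Then $0\le u\le1/(d_1-1)$, and $u$ is the largest of the numbers $t_j/(1-t_j)$. Since
\[ \|C\|^2-t_1\|C\|_1^2=(1-t_1)\bigl(\|C\|^2-uE(C)\bigr), \]
we have to prove that
\begin{equation}\label{goal}
 \frac{q(C)}{(1-t_1)\cdots(1-t_n)}\ge\|C\|^2-uE(C).
\end{equation}
We use induction on $n$. For $n=1$ we have $q(C)=\|C\|^2-t_1|\tr C|^2$, and the claim follows from $|\tr C|\le\|C\|_1$.

Let $n\ge2$, and take the $u$-system of Lemma~\ref{qudit} for $C$ and the first factor. Each piece $C_k$ has rank at most two. After reordering the remaining factors, the induction hypothesis gives~\eqref{goal} for $q'$ and $C_k$ with some $u'\le u$ in place of $u$. As $E(C_k)\ge0$, it also holds with $u$. Using~\eqref{peel}, then~\eqref{norms} and Lemma~\ref{qudit}, we obtain
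\begin{align*}
 \frac{q(C)}{(1-t_1)\cdots(1-t_n)}&\ge\sum_k\|C_k\|^2-u\sum_kE(C_k)\\
 &\ge(1+u)\|C\|^2-u\|\tr_1C\|^2\\
 &\qquad-u\bigl(\|C\|_1^2-\|\tr_1C\|^2\bigr)\\
 &=\|C\|^2-uE(C).
\end{align*}
This proves~\eqref{goal}.

The form $q$ is multiplicative on tensor products. For the matrix~\eqref{extremal} we therefore have
\begin{equation}\label{attained}
 q(C)=\bigl(\|D\|^2-t_1(\tr D)^2\bigr)(1-t_2)\cdots(1-t_n),
\end{equation}
while $\|C\|=\|D\|$ and $\|C\|_1=\tr D$. Choosing $D$ diagonal with entries $s_1,s_2,0,\dots,0$ gives equality for any prescribed singular values.

Finally, let $d_j=d$ and $t_j=1/d$ for all $j$. If $\|C\|=1$ and $\rank C\le2$, then $\|C\|_1^2\le2$, with equality when $s_1=s_2$. Hence
\[ m_n(d)=\Bigl(1-\frac2d\Bigr)\Bigl(1-\frac1d\Bigr)^{n-1}.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{rank}}\label{sec:rank}

In this section $d_j=d$ and $t_j=1/d$ for all $j$, and $u=1/(d-1)$. We fix any $u$-system on $\C^d$. One exists by Lemma~\ref{qudit}, applied to the zero matrix. Let $n\ge2$, $\|C\|=1$ and $\rank C\le r$. The pieces of $C$ also have rank at most $r$. So~\eqref{peel} and~\eqref{norms}, applied to the $j$-th factor, give
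\begin{equation}\label{step}
 q(C)\ge\Bigl(1-\frac1d\Bigr)m_{n-1,r}(d)\bigl(1+u-u\|\tr_jC\|^2\bigr).
\end{equation}
If we merely insert $\|\tr_jC\|^2\le\|C\|_1^2\le r$, we arrive at $m_{n,r}(d)\ge(1-r/d)^n$. For $r\ge2$ this has the wrong exponential rate. We do better by choosing $j$.

\begin{proof}[Proof of Theorem~\ref{rank}]
The upper bound follows from~\eqref{attained}, with $D$ equal to $r^{-1/2}$ times an orthogonal projection of rank $r$. For $n=1$ the lower bound follows from $|\tr C|^2\le r\|C\|^2$.

Let $n\ge2$ and let $C$ be as above. By Theorem~\ref{star} we have $\sum_j\|\tr_jC\|^2\le n-1+r$, so there is an index $j$ with
\[ \|\tr_jC\|^2\le1+\frac{r-1}n . \]
We use this index in~\eqref{step}. Since $m_{n-1,r}(d)\ge0$ and $u(r-1)=\gamma$, we get
\[ m_{n,r}(d)\ge\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac\gamma n\Bigr)m_{n-1,r}(d). \]
As $0\le\gamma<1$, Bernoulli's inequality gives $1-\gamma/l\ge(1-1/l)^\gamma$ for $l\ge2$. Therefore
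\[ \prod_{l=2}^n\Bigl(1-\frac\gamma l\Bigr)\ge n^{-\gamma}, \]
and the lower bound follows by iteration.
\end{proof}

\section{Conclusions and further work}\label{sec:conc}

We expect the upper bound in Theorem~\ref{rank} to be the true value for every $r<d$. We have not proved this for $r\ge3$. In Section~\ref{sec:main} the restriction to rank two is needed only for Lemma~\ref{qubit}, since Proposition~\ref{blocks} holds for all ranks. The natural next step is an analogue of that lemma for matrices of rank at most $r$ on $\C^r\otimes K$ and $1/(r-1)$-systems.

A second question is whether Theorem~\ref{main} remains true for all $t_j\le1/2$, whatever the dimensions. Theorem~\ref{star} confirms this to first order at $t_1=\dots=t_n=0$. A positive answer would imply the conjecture of~\cite{DSSTT00, DCLB00} that Werner states with $t\le1/2$ are undistillable. Our argument does not reach this range. If $t>1/d$, then $u>1/(d-1)$ and the right side of~\eqref{system} is negative at $Z=I$, so no $u$-system exists. It would already be of interest to find the exact margin for the undistillable states of~\cite{Fa26}.

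\begin{thebibliography}{99}

\bibitem{Au07}
K. M. R. Audenaert, Subadditivity of $q$-entropies for $q>1$, \textit{J. Math. Phys.} \textbf{48} (2007), 083507.

\bibitem{BGH26}
K. Bharti, R. Gajjala, T. Haug, Two-copy nondistillability of Werner states: sharp partial-trace inequalities and finite-copy extensions, arXiv:2607.24479.

\bibitem{CR25}
P. Costa Rico, New partial trace inequalities and distillability of Werner states, \textit{Lett. Math. Phys.} \textbf{115} (2025), 47.

\bibitem{CW25}
P. Costa Rico, M. M. Wolf, Partial trace relations beyond normal matrices, preprint, 2025.

\bibitem{DBH26}
S. Das, S. B\"auml, K. Horodecki, The composition of any two PPT channels is key breaking, arXiv:2612.02372.

\bibitem{DSSTT00}
D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, A. V. Thapliyal, Evidence for bound entangled states with negative partial transpose, \textit{Phys. Rev. A} \textbf{61} (2000), 062312.

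\bibitem{DCLB00}
W. D\"ur, J. I. Cirac, M. Lewenstein, D. Bru\ss, Distillability and partial transposition in bipartite systems, \textit{Phys. Rev. A} \textbf{61} (2000), 062313.

\bibitem{Fa26}
I. Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three, arXiv:2611.34921.

\bibitem{FHPV26}
T. C. Fraser, F. Huber, B. Pozsgay, I. Vona, On the two-copy distillability of Werner states and a new partial trace inequality, arXiv:2607.24309.

\bibitem{FGP26}
J. Fu, L. Gao, S.-J. Park, A solution to 2-copy distillability of Werner states, arXiv:2607.21367.

\bibitem{Ho50}
A. Horn, On the singular values of a product of completely continuous operators, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{36} (1950), 374--375.

\bibitem{HHH98}
M. Horodecki, P. Horodecki, R. Horodecki, Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?, \textit{Phys. Rev. Lett.} \textbf{80} (1998), 5239--5242.

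\bibitem{MOA11}
A. W. Marshall, I. Olkin, B. C. Arnold, \textit{Inequalities: Theory of Majorization and Its Applications}, Second edition. Springer, New York, 2011.

\bibitem{MRW16}
A. M\"uller-Hermes, D. Reeb, M. M. Wolf, Positivity of linear maps under tensor powers, \textit{J. Math. Phys.} \textbf{57} (2016), 015202.

\bibitem{SC26}
Z. Song, L. Chen, A partial-trace matrix inequality and Werner-state distillability, arXiv:2607.23416.

\bibitem{VW02}
G. Vidal, R. F. Werner, Computable measure of entanglement, \textit{Phys. Rev. A} \textbf{65} (2002), 032314.

\bibitem{We89}
R. F. Werner, Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model, \textit{Phys. Rev. A} \textbf{40} (1989), 4277--4281.

\end{thebibliography}
\end{document}
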